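\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[2]{\underset{#2}{\overset{#1}{\rightleftharpoons}}}

\title{\textbf{Classification, rigidity, and universality of stochastic detailed balance for chemical reaction networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
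The Markov chain of a mass-action network can be reversible at every system size even when the network is chemically driven and multistable. We determine when this happens and which potential landscapes result. For an arbitrary network, we reduce this property, called stochastic detailed balance, to finitely many polynomial identities. We solve these identities completely, and give the reversible measure in closed form, for a class that contains all bimolecular networks and all networks in which every catalyzed reaction also occurs uncatalyzed. The main tool is an irreducibility theorem for mass-action propensities. We then prove a dichotomy for the global potential. Without conservation laws, it is always a sum of boundedly many functions of one linear form, whatever the order of the reactions, so the attainable landscapes are nowhere dense in dimension two or more. With conservation laws, every smooth landscape can be approximated under exact stochastic detailed balance.
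\end{abstract}

\section{Introduction}
A well-mixed chemical system is described at the molecular level by a continuous-time Markov chain for the numbers of molecules. As the system size $V$ grows, the rescaled chain approaches the solution of the mass-action rate equations \cite{kurtz}. The long-time behavior of the chain is seldom accessible, because its stationary distribution is known only for special networks. The best known are the complex balanced networks, whose stationary distributions are of Poisson type \cite{ack}. These networks cannot be multistable. Reversible chains form a second solvable class, and this class does contain multistable systems, the Schl\"ogl model \cite{schlogl} being the standard example.

Two notions of detailed balance are involved here. Deterministic detailed balance requires each reaction to be balanced by its reverse at some positive concentration. Stochastic detailed balance requires the Markov chain to be reversible for every $V$. The first is characterized by the Wegscheider conditions on the rate constants, and it implies the second \cite{whittle,joshi}. Joshi \cite{joshi} showed that the converse fails when several reactions produce the same change of species. He observed that such examples are rare, and gave a procedure for finding the constraints on the rate constants from the cycles of a given chain. Jia, Jiang, and Li \cite{jjl} proved that stochastic detailed balance implies a macroscopic property, local detailed balance, under which the Freidlin--Wentzell quasi-potential extends to a global potential. They also gave a sufficient condition for stochastic detailed balance and used it to build multistable examples with more than one species. Two basic questions remained. Which networks satisfy stochastic detailed balance? Which landscapes can their global potentials have?

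Our first main result answers the first question. For every mass-action network, stochastic detailed balance is equivalent to an explicit finite list of polynomial identities (Proposition \ref{finite}). We solve these identities for what we call regular networks (Theorem \ref{classification}). They include all bimolecular networks, all one-species networks, and all networks in which each catalyzed reaction can also proceed without catalysts. The answer is that each factor of the rates that does not cancel between the two directions of a jump must be either conserved or the rate of a hidden birth--death process. The reversible measure and the global potential are then explicit. The proof rests on a fact with no deterministic counterpart: as a polynomial in the molecule numbers and $1/V$, a propensity with a constant term can factor only over disjoint sets of species (Theorem \ref{irreducible}).

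Our second main result is a rigidity theorem that needs no regularity. If a network with $d$ species and no conservation laws satisfies stochastic detailed balance, then its global potential is a sum of at most $2^d+3^d$ functions of one linear form, up to an affine function. The linear forms belong to a finite set determined by the stoichiometry (Theorem \ref{rigidity}). For $d\geq2$, these potentials are therefore nowhere dense, however many reactions of whatever order are used. Under local detailed balance, by contrast, the potentials are dense.

Our third main result shows that conservation laws remove this obstruction entirely. Every smooth function on a cube is a limit, with any number of derivatives, of global potentials of reversible networks that satisfy stochastic detailed balance exactly (Theorem \ref{universality}). The networks needed for this are not regular. We do not obtain a structural classification of all non-regular networks. For them we have the finite criterion and the rigidity theorem, and the universality theorem shows that their potentials obey no further closed constraint in general.

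The finite criterion consists of the compatibility conditions familiar from the theory of hypergeometric terms. The idea of following irreducible factors under translations, and the resulting appearance of linear forms, come from the Ore--Sato theorem \cite{ore,sato,ap}. That theorem places no bound on the number or the directions of the linear forms. The restrictions found here come from the mass-action dependence on $V$. Other families of non-Poisson stationary distributions, and algebraic tests for product form, are given in \cite{hm,ph}, and several notions of balance are compared in \cite{cj}. At one fixed system size, arbitrary distributions can be approximated by marginals of detailed balanced networks \cite{poole,coaw}. Theorem \ref{universality} concerns the large-volume landscape, which is always convex for those networks.

Section 2 sets up the model. Section 3 states the classification and gives examples, and Section 4 states the results on the global potential. Sections 5--8 contain the proofs of the main theorems.

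\section{Model and preliminary results}
Vectors are ordered componentwise. For $\nu\in\Z^d$ we write $|\nu|=\sum_j\nu_j$ and $x^\nu=\prod_jx_j^{\nu_j}$. For $\nu\in\N^d$ we write $\nu!=\prod_j\nu_j!$ and
\[
(n)_\nu=\prod_{j=1}^dn_j(n_j-1)\cdots(n_j-\nu_j+1).
\]
For a nonempty set $S\subset\{1,\dots,d\}$, let $x_S=\sum_{j\in S}x_j$. An \emph{exponent} of a polynomial $A=\sum_\nu A_\nu x^\nu$ is a vector $\nu$ with $A_\nu\neq0$.

A \emph{network} with $d$ species is a finite set of reactions $\nu\to\nu'$, where the complexes $\nu\neq\nu'$ lie in $\N^d$, together with positive rate constants $k_{\nu\to\nu'}$. We set $k_{\nu\to\nu'}=0$ for absent reactions. The network is \emph{reversible} if it contains the reverse of each of its reactions; we assume this only where it is stated. The \emph{reaction vectors} $\nu'-\nu$ are listed, once each up to sign, as $\omega_1,\dots,\omega_r$. The dimension $m$ of their span is the \emph{rank}, and the network has \emph{no conservation laws} if $m=d$. A \emph{relation} is a vector $\xi\in\Z^r$ with $\sum_p\xi_p\omega_p=0$. The \emph{compatibility class} of $x^0\in\R^d_{>0}$ is $(x^0+\mathrm{span}\{\omega_p\})\cap\R^d_{>0}$.

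We collect the reactions with reaction vector $\pm\omega_p$ into the polynomials
\[
A_p(x)=\sum_\nu k_{\nu\to\nu+\omega_p}\,x^\nu,\qquad B_p(x)=\sum_\nu k_{\nu+\omega_p\to\nu}\,x^\nu .
\]
The deterministic model is $\dot x=\sum_p(f_p^+(x)-f_p^-(x))\omega_p$, where $f_p^+=A_p$ and $f_p^-=x^{\omega_p}B_p$.

To describe the stochastic model, put $\eps=1/V$ and associate with each polynomial $A$ its \emph{propensity}
\[
\widehat A(n)=\sum_\nu A_\nu\,\eps^{|\nu|}(n)_\nu .
\]
The vector of molecule numbers is the Markov chain on $\N^d$ with rates
\begin{equation}\label{rates}
q^V(n,n+\omega_p)=V\widehat A_p(n),\qquad
q^V(n+\omega_p,n)=V^{1-|\omega_p|}\,\frac{(n+\omega_p)!}{n!}\,\widehat B_p(n),
\end{equation}
for $n,n+\omega_p\in\N^d$. These are the usual mass-action rates, because $(n+\omega)_{\nu+\omega}=(n)_\nu\,(n+\omega)!/n!$.

\begin{definition}
The chain is \emph{reversible at size $V$} if there is a strictly positive measure $\pi^V$ on $\N^d$ with $\pi^V(n)q^V(n,n')=\pi^V(n')q^V(n',n)$ for all $n\neq n'$. The network satisfies \emph{stochastic detailed balance} if this holds for every $V>0$.
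\end{definition}

Reversibility of the chain requires that each possible jump can be undone in one step. By \eqref{rates}, this means that \emph{$A_p$ and $B_p$ have the same minimal exponents for each $p$}. We assume this throughout. It is automatic for reversible networks. Kolmogorov's criterion \cite{kelly} then says that the chain is reversible if and only if the product of the rates around each cycle is the same in both directions. Set
\[
R_p(n)=\widehat A_p(n)/\widehat B_p(n).
\]
If we write $\pi^V(n)=g(n)V^{|n|}/n!$, the balance equations become
\begin{equation}\label{balance}
g(n+\omega_p)=R_p(n)\,g(n)\qquad\text{whenever }n\in\N^d\text{ and }\widehat A_p(n)>0 .
\end{equation}

\begin{definition}
A \emph{global potential} on a compatibility class is a smooth function $U$ on that class with
\begin{equation}\label{potential}
\omega_p\cdot\nabla U(x)=\log\frac{f_p^-(x)}{f_p^+(x)}=\omega_p\cdot\log x-\log\frac{A_p(x)}{B_p(x)},\qquad1\leq p\leq r .
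\end{equation}
\end{definition}

A global potential is unique up to a constant. Following \cite{jjl}, a network satisfies \emph{local detailed balance} if the functions $F_p=\log(f_p^+/f_p^-)$ obey $\sum_p\xi_pF_p=0$ for all relations $\xi$ and $\omega_q\cdot\nabla F_p=\omega_p\cdot\nabla F_q$ for all $p,q$. For reversible networks, stochastic detailed balance implies local detailed balance, which in turn yields a global potential. This potential decreases along deterministic trajectories and equals the quasi-potential, up to a constant, in each basin of attraction \cite[Theorems 3.5 and 4.1]{jjl}. These facts explain the interest of $U$, but our proofs do not depend on them.

Unless $V$ is fixed, we treat $\eps$ as an indeterminate and work in the unique factorization domain
\[
\A=\R[n_1,\dots,n_d,\eps,\eps^{-1}].
\]
Its units are the elements $c\eps^k$ with $c\neq0$. Give each $n_j$ weight $1$ and give $\eps$ weight $-1$. For $0\neq F\in\A$, let $w(F)$ be the largest weight of a monomial of $F$. The terms of that weight can be written as $\eps^{-w(F)}F^0(\eps n)$ for a polynomial $F^0(x)$, the \emph{leading form} of $F$. Weights add and leading forms multiply under products, and neither changes when $n$ is translated. A nonzero propensity $\widehat A$ has weight $0$ and leading form $A$. Also, a divisor of $\widehat A$ that does not depend on $n$ divides each $A_\nu\eps^{|\nu|}$, so it is a unit.

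For a polynomial $A$, define the linear space
\begin{equation}\label{K}
K_A=\Big\{v\in\R^d:\ \sum_{j=1}^dv_j\,\partial_j^kA=0\ \text{ for all }k\geq1\Big\}.
\end{equation}

\begin{lemma}\label{basic}
The following statements hold.\\
(a) If $A$ and $B$ involve disjoint sets of variables, then $\widehat{AB}=\widehat A\,\widehat B$. For any $A$ and $\mu\in\N^d$, we have $\widehat{x^\mu A}(n)=\eps^{|\mu|}(n)_\mu\widehat A(n-\mu)$.\\
(b) If $A$ is homogeneous of degree $k$ in the variables $x_j$, $j\in S$, then $\widehat{x_S^LA}=\eps^L(n_S-k)_L\,\widehat A$.\\
(c) A real or complex polynomial in $n$ of degree at most $k$ that vanishes on $\{n\in\N^d:|n|<k\}$ is a linear combination of the $(n)_\nu$ with $|\nu|=k$. In particular, it is zero if its degree is less than $k$.\\
(d) We have $\widehat A(n+v)=\widehat A(n)$ in $\A$ if and only if $v\in K_A$.
\end{lemma}

\begin{proof}
Part (a) is immediate on monomials. Part (b) follows by induction on $L$ from the identity $\sum_{j\in S}(n)_{\nu+e_j}=(n_S-\nu_S)(n)_\nu$, where $e_j$ is the $j$th unit vector. For (c), expand the polynomial in the basis $(n)_\nu$. If $\nu$ is minimal among the indices with nonzero coefficient, then the polynomial does not vanish at $n=\nu$, so $|\nu|=k$.

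For (d), extend the map $A\mapsto\widehat A$ linearly over $\R[\eps]$; it remains injective. Vandermonde's identity shows that
\begin{equation}\label{shift}
\widehat A(n+v)=\widehat{e^{D_v}A}\,(n),\qquad
D_v=\sum_jv_j\log(1+\eps\partial_j)=\sum_{k\geq1}\frac{(-1)^{k-1}\eps^k}{k}\sum_jv_j\partial_j^k .
\end{equation}
The operator $D_v$ lowers the degree in $x$, so $e^{D_v}-1$ is $D_v$ times an invertible operator that commutes with it. Thus $e^{D_v}A=A$ if and only if $D_vA=0$, which means $v\in K_A$.
\end{proof}

\section{Classification of stochastic detailed balance}
A \emph{path} $\gamma$ is a finite sequence of steps $\pm\omega_p$. Its \emph{net count} is the vector $\xi\in\Z^r$ in which $\xi_p$ is the number of steps $\omega_p$ minus the number of steps $-\omega_p$. The path is \emph{closed} if $\xi$ is a relation. Start $\gamma$ at an indeterminate point $n$. Attach the factor $R_p(n')$ to a step from $n'$ to $n'+\omega_p$, and the factor $1/R_p(n')$ to the opposite step. Let $R_\gamma(n)$ be the product of these factors. Fix closed paths $\gamma_1,\dots,\gamma_{r-m}$ whose net counts form a basis of the lattice of relations.

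\begin{proposition}\label{finite}
For a fixed $V$, the following are equivalent, the identities being between rational functions of $n$.\\
(a) The chain is reversible at size $V$.\\
(b) $R_\gamma=1$ for every closed path $\gamma$.\\
(c) $R_{\gamma_i}=1$ for $1\leq i\leq r-m$, and
\begin{equation}\label{square}
R_p(n)R_q(n+\omega_p)=R_q(n)R_p(n+\omega_q),\qquad1\leq p<q\leq r .
\end{equation}
Consequently, the chain is reversible either for all $V$ or for only finitely many $V$. The first case occurs if and only if these identities hold with $\eps$ an indeterminate.
\end{proposition}

\begin{proof}
Suppose that $\gamma$, started at a state $n$, is a cycle of the chain. By \eqref{rates}, the ratio of the two products in Kolmogorov's criterion is $R_\gamma(n)$, and none of the propensities in $R_\gamma(n)$ vanishes. Hence (b) implies (a). Every closed path is a cycle of the chain when all coordinates of $n$ are large, and a polynomial vanishing at all such $n$ is zero. Hence (a) implies (b).

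Clearly (b) implies (c). Under \eqref{square}, exchanging two consecutive steps does not change $R_\gamma$, and consecutive opposite steps cancel. So $R_\gamma$ depends only on the net count. On closed paths it is multiplicative under concatenation, so (c) implies (b).

After clearing denominators and comparing coefficients of the monomials in $n$, the identities in (c) become polynomial equations in $\eps$. This gives the last assertion.
\end{proof}

To solve these identities, we need to know how propensities factor.

\begin{definition}
A nonconstant polynomial $P$ with nonnegative coefficients and $P(1,\dots,1)=1$ is \emph{elementary} if at least one of the following holds:\\
(i) $P(0)>0$, and $P$ is not a product of two nonconstant polynomials in disjoint sets of variables;\\
(ii) $P$ is irreducible over $\R$.
\end{definition}

\begin{theorem}\label{irreducible}
The propensity of an elementary polynomial is irreducible in $\A$.
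\end{theorem}

\begin{proof}
See Section \ref{sec:irreducible}.
\end{proof}

For instance, $(1+x_1)^2$ and $(1+x_1)(1+x_1+x_2)$ have irreducible propensities. Factorizations of the deterministic rates are thus lost in the stochastic model unless they separate the species.

Let $\nu_p$ be the componentwise minimum of the exponents of $A_p$, which is also that of $B_p$, and let $\nu_p'=\nu_p+\omega_p$.

\begin{definition}
A network is \emph{regular} if for each $p$ we can write
\begin{equation}\label{decomposition}
A_p=k_p^+\,x^{\nu_p}\prod_{P\in\mathcal P_p^+}P,\qquad B_p=k_p^-\,x^{\nu_p}\prod_{P\in\mathcal P_p^-}P,
\end{equation}
where $k_p^\pm>0$ and each of $\mathcal P_p^+$ and $\mathcal P_p^-$ is a possibly empty family of elementary polynomials in pairwise disjoint sets of variables.
\end{definition}

\begin{remark}
The following networks are regular for all rate constants.

First, suppose that $\nu_p\to\nu_p'$ is itself a reaction for each $p$. This holds for all one-species networks, and whenever every catalyzed reaction also occurs without its catalysts. Then $A_p/x^{\nu_p}$ and $B_p/x^{\nu_p}$ have positive constant terms. Splitting them over disjoint sets of variables as far as possible gives \eqref{decomposition}.

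Second, suppose that the network is bimolecular, that is, $|\nu|\leq2$ for all complexes. If $\omega_p$ has a negative entry, then $\nu_p\neq0$. Otherwise $A_p$ and $B_p$ have degree at most one. In both cases $A_p/x^{\nu_p}$ and $B_p/x^{\nu_p}$ are affine, hence constant or irreducible.
\end{remark}

For a regular network and an elementary polynomial $P$, put
\[
m_p(P)=\mathbf 1\{P\in\mathcal P_p^+\}-\mathbf 1\{P\in\mathcal P_p^-\}\in\{0,1,-1\}.
\]
We call $P$ \emph{uncancelled} if $m_p(P)\neq0$ for some $p$. When $P$ is fixed, $u\equiv v$ means $u-v\in K_P$.

\begin{definition}\label{types}
(i) An uncancelled $P$ is of \emph{birth--death type} if there are $\alpha_P\not\equiv\beta_P$ in $\Z^d$ such that, for every $p$,
\[
\begin{cases}
\nu_p\equiv\alpha_P\ \text{and}\ \nu_p'\equiv\beta_P&\text{if }m_p(P)=1,\\
\nu_p\equiv\beta_P\ \text{and}\ \nu_p'\equiv\alpha_P&\text{if }m_p(P)=-1,\\
\nu_p\equiv\nu_p'&\text{if }m_p(P)=0.
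\end{cases}
\]
(ii) An uncancelled $P$ is of \emph{conserved type} if $\omega_p\in K_P$ for every $p$, and $\sum_{p:\,\nu_p\equiv\alpha}\xi_pm_p(P)=0$ for every relation $\xi$ and every $\alpha\in\Z^d$.
\end{definition}

We write $\mathcal B$ and $\mathcal C$ for the sets of polynomials of these two types. For $P\in\mathcal B$, let $\delta_P=\beta_P-\alpha_P$. Since $\omega_p\equiv m_p(P)\delta_P$, the congruence $v\equiv h_P(v)\delta_P$ defines a linear form $h_P$ on the span of the reaction vectors, and $h_P(\omega_p)=m_p(P)$. This form is the hidden birth--death coordinate: each reaction changes it by at most one.

\begin{theorem}\label{classification}
A regular network satisfies stochastic detailed balance if and only if the following two conditions hold:\\
(a) $\sum_p\xi_p\log(k_p^+/k_p^-)=0$ for every relation $\xi$;\\
(b) every uncancelled elementary polynomial is of birth--death type or of conserved type.\\
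In that case, the reversible measure on the communicating class of a state $n^0$ is, up to a constant,
\begin{equation}\label{measure}
\pi^V(n)=\frac{(Vc)^n}{n!}\prod_{P\in\mathcal B}\ \prod_{k=0}^{h_P(n-n^0)-1}\widehat P(n^0-\alpha_P+k\delta_P).
\end{equation}
Here $\prod_{k=0}^{h-1}t_k$ means $\prod_{k=h}^{-1}t_k^{-1}$ if $h<0$. The vector $c\in\R^d_{>0}$ is any solution of the equations $c^{\omega_p}=(k_p^+/k_p^-)\prod_{P\in\mathcal C}\widehat P(n^0-\nu_p)^{m_p(P)}$, taken over the jumps $\omega_p$ that occur in the class.
\end{theorem}

\begin{proof}
See Section \ref{sec:classification}.
\end{proof}

Once \eqref{decomposition} is written down, both conditions can be checked by linear algebra, and $V$ does not appear in them. They simplify further when there are no conservation laws.

\begin{corollary}\label{open}
A regular network without conservation laws satisfies stochastic detailed balance if and only if condition (a) of Theorem \ref{classification} holds and, for each uncancelled $P$, there is $a\in\R^d$ such that\\
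(i) $a\cdot\omega_p=m_p(P)$ for all $p$;\\
(ii) $P$ is a polynomial in $a\cdot x$, of degree one unless all nonzero entries of $a$ are equal;\\
(iii) $\min(a\cdot\nu_p,\,a\cdot\nu_p')$ has the same value for all $p$ with $m_p(P)\neq0$.
\end{corollary}

\begin{proof}
The equation with $k=1$ in \eqref{K} shows that $P$ is invariant under translations by $K_P$. Hence $K_P\neq\R^d$, and the conserved type cannot occur. If $P\in\mathcal B$, write $h_P(v)=a\cdot v$. Then $K_P=a^\perp$, so $P=\varphi(a\cdot x)$ for a polynomial $\varphi$. For any $P$ of this form,
\[
K_P=\Big\{v:\ \sum_jv_ja_j^k=0\ \text{ for }1\leq k\leq\deg\varphi\Big\}.
\]
This space equals $a^\perp$ exactly when $\deg\varphi=1$ or the nonzero entries of $a$ are equal. When $K_P=a^\perp$ and $a\cdot\delta_P=1$, the congruences in Definition \ref{types}(i) say precisely that (i) holds and that the minimum in (iii) is $a\cdot\alpha_P$.
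\end{proof}

The sufficient condition in \cite[Theorem 3.13]{jjl} assumes independent reaction vectors. It allows unequal ratios of rate constants for $\omega_p$ only when no other reaction vector changes a species occurring in $A_p/x^{\nu_p}$. The following network lies outside that condition. It shows that two species and bimolecular reactions suffice for bistability under stochastic detailed balance.

\begin{example}\label{bistable}
Consider the network
\[
\varnothing\rev{16}{32}S_2,\quad S_1\rev{18}{1}S_1+S_2,\quad S_2\rev{18}{1}2S_2,\quad
S_2\rev{8}{28}S_1,\quad S_1+S_2\rev{7}{2}2S_1 .
\]
Here $\omega_1=(0,1)$ and $\omega_2=(1,-1)$. With $s=x_1+x_2$,
\[
A_1=16+18s,\quad B_1=32+s,\quad A_2=x_2(8+7x_1),\quad B_2=x_2(28+2x_1).
\]
Corollary \ref{open} applies with $a=\pm(1,1)$ and $a=\pm(1,0)$, and
\[
\pi^V(n)=\frac{V^{n_1+n_2}}{n_1!\,n_2!}\prod_{k=0}^{n_1+n_2-1}\frac{16V+18k}{32V+k}\ \prod_{k=0}^{n_1-1}\frac{8V+7k}{28V+2k}.
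\]
We have $f_p^+=f_p^-$ for $p=1,2$ at the points $(1,2)$, $(4,4)$, and $(16,8)$. Differentiating \eqref{potential} shows that the Hessian of $U$ is positive definite at the first and third points and indefinite at the second.
\end{example}

Local detailed balance extracts the terms of order zero and one in $1/V$ from Kolmogorov's criterion \cite[Remark 3.4]{jjl}. The next example shows that no fixed number of further terms would imply stochastic detailed balance.

\begin{example}
Let $d\geq2$ and $a=(1,2,\dots,d)$. Take $\omega_1=e_1$, with $A_1=(1+a\cdot x)^d$ and $B_1=(1+2a\cdot x)^d$. Add one reversible reaction whose reaction vector $\omega_2=v$ has entries $v_j=(-1)^j\binom dj$. The sum $\sum_jv_jj^k$ vanishes for $1\leq k<d$ but not for $k=d$.

The network is regular, and $P=A_1/A_1(1,\dots,1)$ is elementary and uncancelled. Since $m_2(P)=0$ and $\omega_2\notin K_P$, stochastic detailed balance fails. On the other hand, $R_2$ is constant, and \eqref{shift} gives $R_1(n+\omega_2)/R_1(n)=1+O(V^{-d})$ when $n/V$ stays in a compact subset of $\R^d_{>0}$. There are no nonzero relations. Exchanging steps as in the proof of Proposition \ref{finite} therefore gives $R_\gamma(n)=1+O(V^{-d})$ for every fixed closed path $\gamma$.
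\end{example}

\section{Rigidity and universality of the global potential}
We begin with the potential of the networks classified above.

\begin{proposition}\label{regularpotential}
If a regular network satisfies stochastic detailed balance, then its global potential on the compatibility class of $x^0$ is
\[
U(x)=\sum_{j=1}^dx_j\Big(\log\frac{x_j}{c_j}-1\Big)-\sum_{P\in\mathcal B}\int_0^{h_P(x-x^0)}\log P(x^0+s\delta_P)\,{\rm d}s,
\]
where $c\in\R^d_{>0}$ solves $c^{\omega_p}=(k_p^+/k_p^-)\prod_{P\in\mathcal C}P(x^0)^{m_p(P)}$ for all $p$.
\end{proposition}

\begin{proof}
By Theorem \ref{classification}, the vector of logarithms of the prescribed values of $c^{\omega_p}$ is orthogonal to every relation, so $c$ exists. Each $P$ is invariant under translations by $K_P$. On the class we therefore have $P(x)=P(x^0)$ for $P\in\mathcal C$, and $P(x)=P(x^0+h_P(x-x^0)\delta_P)$ for $P\in\mathcal B$. Since the class is convex, the integrands are well defined. Differentiating along $\omega_p$ and using \eqref{decomposition} gives \eqref{potential}.
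\end{proof}

Without conservation laws, nearly the same form is forced on every network, regular or not.

\begin{theorem}\label{rigidity}
Suppose that a network without conservation laws satisfies stochastic detailed balance. Then it has a global potential on $\R^d_{>0}$ which, up to an affine function, equals
\begin{equation}\label{form}
\sum_{j=1}^dx_j\log x_j+\sum_{S}\lambda_S\,x_S\log x_S-\sum_{i=1}^L\int^{a_i\cdot x}\log\varphi_i(s)\,{\rm d}s .
\end{equation}
Here $\lambda_S\in\Q$, $L\leq3^d-1$, and for each $i$ the following hold:\\
(a) $a_i\in\Q^d\setminus\{0\}$, and $a_i\cdot\omega_p\in\{0,1,-1\}$ for all $p$;\\
(b) $\varphi_i$ is a polynomial with $\varphi_i(a_i\cdot x)>0$ on $\R^d_{>0}$, of degree at most one unless all nonzero entries of $a_i$ are equal.
\end{theorem}

\begin{proof}
See Section \ref{sec:rigidity}.
\end{proof}

To compare different networks of rank $m$, call $W:[0,1]^m\to\R$ a \emph{landscape} of a network if $W(y)=U(x(y))$, where $y\mapsto x(y)$ is an injective affine map of the cube into a compatibility class and $U$ is a global potential on that class.

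\begin{corollary}\label{nowhere}
Let $m\geq2$ and $N=2^m+3^m$. Consider all networks of rank $m$ that satisfy stochastic detailed balance and are either regular or without conservation laws. For each landscape $W$ of such a network, there are unit vectors $v_1,\dots,v_N\in\R^m$ with
\begin{equation}\label{obstruction}
(\partial_{v_1}\cdots\partial_{v_N})^2W\geq0 .
\end{equation}
The set of all these landscapes is nowhere dense in $C([0,1]^m)$.
\end{corollary}

\begin{proof}
At most $3^m$ linear forms on the span of the reaction vectors take values in $\{0,1,-1\}$ on all $\omega_p$. By Proposition \ref{regularpotential} and Theorem \ref{rigidity}, $W$ is thus the sum of $\sum_jx_j(y)\log x_j(y)$, an affine function, and at most $N$ functions of one linear form. Choose $v_i$ in the kernel of the $i$th form, and put $D=\partial_{v_1}\cdots\partial_{v_N}$. Then
\[
D^2W=(2N-2)!\sum_jx_j(y)^{1-2N}\prod_i(\partial_{v_i}x_j)^2\geq0 .
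\]

Let $Z$ be the set of continuous functions that satisfy \eqref{obstruction}, for some unit vectors, in the sense of distributions on the open cube. It is closed because the sphere is compact. To see that it has no interior, note that $\|y\|^{2N}$ is a positive multiple of the average of $(\theta\cdot y)^{2N}$ over unit vectors $\theta$. Hence $D^2\|y\|^{2N}$ is a positive multiple of the average of $\prod_i(\theta\cdot v_i)^2$, and this is bounded below by a positive constant independent of the $v_i$. Let $\chi$ be smooth, compactly supported, and equal to $-\|y\|^{2N}$ near $0$. For a smooth $W$ and an interior point $y^0$, put $W_\eta(y)=W(y)+\eta\chi((y-y^0)/\eta)$. Then $W_\eta\to W$ uniformly as $\eta\downarrow0$. For small $\eta$ we have $D^2W_\eta(y^0)<0$ for every choice of the $v_i$, so $W_\eta\notin Z$.
\end{proof}

The obstruction disappears if we allow non-regular networks with conservation laws. It also disappears if we ask only for local detailed balance.

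\begin{theorem}\label{universality}
Let $m\geq1$ and $k\geq0$. The landscapes of each of the following families are dense in $C^k([0,1]^m)$:\\
(a) reversible networks of rank $m$ that satisfy stochastic detailed balance;\\
(b) regular reversible networks with $m$ species and no conservation laws that satisfy local detailed balance.
\end{theorem}

\begin{proof}
See Section \ref{sec:universality}.
\end{proof}

\begin{remark}
Nondegenerate critical points persist under perturbations that are small in $C^2$. By part (a), the nondegenerate wells and saddles of any smooth function inside the cube can therefore be reproduced by a chain that is reversible at every size, with arbitrarily small errors in their positions and heights. For $m\geq2$, Corollary \ref{nowhere} shows that the density in (a) needs both conservation laws and non-regularity. Together with (b), it also shows that stochastic detailed balance restricts the landscape far more than local detailed balance does.
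\end{remark}

\section{Proof of Theorem \ref{irreducible}}\label{sec:irreducible}
The key observation is that a state with $|n|$ molecules allows no reaction of order above $|n|$. For $n\in\N^d$, the value $\widehat A(n)$ is therefore a polynomial in $\eps$ of degree at most $|n|$, and any two complementary factors must share this degree between them.

\begin{lemma}\label{factor}
Let $A$ be a real polynomial with $A(0)=1$, and suppose that $\widehat A=FG$ in $\A$.\\
(a) After multiplying $F$ and $G$ by reciprocal units, we have $F=\widehat C$ and $G=\widehat E$ for polynomials $C,E$ with $C(0)=E(0)=1$ and $A=CE$.\\
(b) If $A$ has nonnegative coefficients, then $C$ and $E$ involve disjoint sets of variables.
\end{lemma}

\begin{proof}
(a) The coefficient of $\eps^0$ in $\widehat A$ is $1$, and no negative powers of $\eps$ occur. We may thus normalize so that $F=\sum_{k\geq0}\eps^kF_k(n)$ and $G=\sum_{k\geq0}\eps^kG_k(n)$ with $F_0=G_0=1$. Then $w(F)\geq0$ and $w(G)\geq0$, and the sum of these weights is $0$. Hence both vanish, which means that $F_k$ and $G_k$ have degree at most $k$.

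Fix $n\in\N^d$. As a polynomial in $\eps$, the value $F(n)$ divides the nonzero polynomial $\widehat A(n)$, so its degree is at most $|n|$. Thus $F_k(n)=0$ whenever $|n|<k$. By Lemma \ref{basic}(c), $F_k$ is a combination of the $(n)_\nu$ with $|\nu|=k$. This says that $F=\widehat C$ for some $C$. Likewise $G=\widehat E$, and taking leading forms gives $A=CE$.

(b) We prove the following two statements for every $n\in\N^d$, by induction on $|n|$:
\begin{itemize}
\item[(1)] if $\nu\leq n$ is an exponent of $C$ and $\mu\leq n$ is an exponent of $E$, then $\nu$ and $\mu$ have disjoint supports;
\item[(2)] the coefficients $C_n$ and $E_n$ are nonnegative.
\end{itemize}
Both are clear for $n=0$. Let $n\neq0$, and consider the polynomial in $\eps$
\[
\widehat C(n)=\sum_{\nu\leq n}C_\nu\,(n)_\nu\,\eps^{|\nu|}.
\]
The terms with $\nu\neq n$ are nonnegative by induction, and the term $\nu=n$ is the only one of degree $|n|$. So no cancellation occurs, and the degree of $\widehat C(n)$ is the largest $|\nu|$ among the exponents $\nu\leq n$ of $C$. The same holds for $E$. Since $\widehat C(n)\widehat E(n)=\widehat A(n)$, all $\nu,\mu$ as in (1) satisfy
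\[
|\nu|+|\mu|\leq|n| .
\]
Suppose that their supports meet. By the induction hypothesis, their componentwise maximum must then be $n$. This gives $|\nu|+|\mu|>|n|$, a contradiction, and (1) follows.

If $C_n\neq0$, then (1) shows that $0$ is the only exponent $\mu\leq n$ of $E$. Comparing coefficients of $x^n$ in $A=CE$ gives $C_n=A_n\geq0$. The same argument applies to $E_n$, which proves (2).

Statement (1) for large $n$ is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
Let $P$ be elementary and $\widehat P=FG$. In case (i) of the definition, apply Lemma \ref{factor} to $P/P(0)$. One of $C,E$ must be constant, so one of $F,G$ is a unit. In case (ii), we have $P=F^0G^0$, so we may assume that $G^0$ is constant. The degree of $F$ in $n$ is at least $\deg F^0=\deg P$, which is the degree of $\widehat P$ in $n$. Hence $G$ does not depend on $n$, and it is a unit.
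\end{proof}

\section{Proof of Theorem \ref{classification}}\label{sec:classification}
We first determine when two translated factors coincide.

\begin{lemma}\label{distinct}
Let $P,Q$ be elementary and $u,v\in\Z^d$. The irreducible elements $\widehat P(n+u)$ and $\widehat Q(n+v)$ agree up to a unit if and only if $P=Q$ and $u-v\in K_P$. In that case they are equal.
\end{lemma}

\begin{proof}
Suppose that $\widehat P(n+u)=c\eps^k\widehat Q(n+v)$. Comparing weights gives $k=0$, and comparing leading forms gives $P=cQ$. Evaluation at $(1,\dots,1)$ gives $c=1$. The rest is Lemma \ref{basic}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
By \eqref{decomposition} and Lemma \ref{basic}(a),
\begin{equation}\label{ratio}
R_p(n)=\frac{k_p^+}{k_p^-}\prod_P\widehat P(n-\nu_p)^{m_p(P)}.
\end{equation}

\emph{Step 1.} Assume stochastic detailed balance. We show that every uncancelled $P$ has the following property:
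\begin{equation}\label{alternative}
P\text{ is of birth--death type, or }\omega_q\in K_P\text{ for all }q .
\end{equation}
By Proposition \ref{finite}, \eqref{square} holds with $\eps$ an indeterminate. Insert \eqref{ratio} and replace $n$ by $n+\nu_p+\nu_q$. This gives
\[
\prod_P\bigg(\frac{\widehat P(n+\nu_p')}{\widehat P(n+\nu_p)}\bigg)^{m_q(P)}
=\prod_P\bigg(\frac{\widehat P(n+\nu_q')}{\widehat P(n+\nu_q)}\bigg)^{m_p(P)} .
\]
Fix $P$, and let $[u]$ denote the generator corresponding to $u+K_P$ in the free abelian group on the set $\R^d/K_P$. Unique factorization and Lemma \ref{distinct} yield
\[
m_q(P)\big([\nu_p']-[\nu_p]\big)=m_p(P)\big([\nu_q']-[\nu_q]\big)\qquad\text{for all }p,q .
\]
Choose $p$ with $m_p(P)\neq0$. Let $(\alpha,\beta)$ be $(\nu_p,\nu_p')$ if $m_p(P)=1$, and $(\nu_p',\nu_p)$ if $m_p(P)=-1$. Then
\[
[\nu_q']-[\nu_q]=m_q(P)\big([\beta]-[\alpha]\big)\qquad\text{for all }q .
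\]
If $\alpha\equiv\beta$, then all $\omega_q$ lie in $K_P$. Otherwise these equations are exactly the conditions of Definition \ref{types}(i). This proves \eqref{alternative}.

\emph{Step 2.} Now assume only that \eqref{alternative} holds for each uncancelled $P$. We compute $R_\gamma(n)$ for a path $\gamma$ with net count $\xi$.

Let $P\in\mathcal B$, and call $k=h_P(n'-n)$ the level of a point $n'$ of the path, so that $n'\equiv n+k\delta_P$. A step from $n'$ that raises the level to $k+1$ is of one of two kinds. It may be a step $\omega_p$ with $m_p(P)=1$, which contributes $\widehat P(n'-\nu_p)$ to $R_\gamma$. Or it may be a step $-\omega_p$ with $m_p(P)=-1$, which contributes $\widehat P(n'-\nu_p')$. In both cases the contribution equals $\widehat P(n-\alpha_P+k\delta_P)$. A step from level $k+1$ to level $k$ contributes the reciprocal, and the other steps contribute no factor $\widehat P$.

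If $P\notin\mathcal B$ is uncancelled, then $\widehat P$ is invariant under all steps. Altogether, with $v=\sum_p\xi_p\omega_p$,
\begin{equation}\label{path}
R_\gamma(n)=\prod_p\bigg(\frac{k_p^+}{k_p^-}\prod_{P\notin\mathcal B}\widehat P(n-\nu_p)^{m_p(P)}\bigg)^{\xi_p}\
\prod_{P\in\mathcal B}\ \prod_{k=0}^{h_P(v)-1}\widehat P(n-\alpha_P+k\delta_P).
\end{equation}
For a closed path $v=0$, and the product over $\mathcal B$ is $1$. By Lemma \ref{distinct}, the remaining product is $1$ for all relations $\xi$ if and only if (a) holds and every uncancelled $P\notin\mathcal B$ is of conserved type. Both stochastic detailed balance and condition (b) imply \eqref{alternative}, so Proposition \ref{finite} gives the equivalence in the theorem.

\emph{Step 3.} Fix $V$ and a state $n^0$. If the jump $\omega_p$ is possible from a state $n$, then $\widehat P(n-\nu_p)>0$ for all $P\in\mathcal P_p^+\cup\mathcal P_p^-$. So the values prescribed for $c^{\omega_p}$ in the theorem are positive. By (a) and Definition \ref{types}(ii), their logarithms satisfy all linear relations among the corresponding $\omega_p$, and hence $c$ exists. Now apply \eqref{balance} and \eqref{path} to a sequence of possible jumps from $n^0$ to $n$. This gives \eqref{measure}. Each factor in that formula comes from one of these jumps, so it is positive.
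\end{proof}

\section{Proof of Theorem \ref{rigidity}}\label{sec:rigidity}
For a non-regular network we do not know all irreducible factors of the propensities. It will be enough to control those that depend on a single linear form. For $a\in\Q^d\setminus\{0\}$, an \emph{$a$-factor} of $\widehat A$ is an irreducible factor that is a polynomial in $a\cdot n$ over $\R[\eps,\eps^{-1}]$. We call a factor \emph{exceptional} if it equals $n_S-k$ up to a unit, for some $S$ and some $k\in\Z$.

\begin{lemma}\label{ridge}
Let $A$ be a nonzero real polynomial and $a\in\Q^d\setminus\{0\}$. Counted with multiplicity, $\widehat A$ has at most one non-exceptional $a$-factor. If the nonzero entries of $a$ are not all equal, this factor has degree one in $a\cdot n$.
\end{lemma}

\begin{proof}
\emph{Case 1: the nonzero entries of $a$ are equal.} We may assume that $a\cdot n=n_S$. Fix $j\in S$ and write $A=\sum_\mu\varphi_\mu(x_S)x^\mu$, where $\mu$ runs over vectors with $\mu_j=0$. Lemma \ref{basic}(a),(b) gives
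\[
\widehat A(n)=\sum_\mu\eps^{|\mu|}\,\widehat{\varphi_\mu}(n_S-\mu_S)\,(n)_\mu .
\]
These $(n)_\mu$ form a basis of $\A$ over $\R[n_S,\eps,\eps^{-1}]$. So the product of all $a$-factors divides each $\widehat{\varphi_\mu}(n_S-\mu_S)$. Choose $\mu$ with $\varphi_\mu\neq0$, and write $\varphi_\mu(s)=c\,s^l\varphi(s)$ with $\varphi(0)=1$. Then $\widehat{\varphi_\mu}(s)=c\,\eps^l(s)_l\,\widehat\varphi(s-l)$. The factors that come from $(s)_l$ are exceptional, so it suffices to show that $\widehat\varphi$ is irreducible or a unit.

Otherwise, Lemma \ref{factor}(a) gives $\widehat\varphi=\widehat C\,\widehat E$ with $C$ and $E$ nonconstant. Comparing the highest powers of $\eps$ shows that $(s)_{\deg\varphi}$ is a constant multiple of $(s)_{\deg C}(s)_{\deg E}$. This is impossible, since the latter has a double root at $s=0$.

\emph{Case 2: $a$ has two distinct nonzero entries.} We may assume that $a\in\Z^d$. Write $\widehat A=FG$, where $F$ is the product of all $a$-factors, and suppose that $F$ has degree at least two in $a\cdot n$. Let $k=\deg A$. The coefficient of the highest power of $\eps$ in $\widehat A$ is
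\[
T(n)=\sum_{|\nu|=k}A_\nu(n)_\nu .
\]
It is the product of the corresponding coefficients of $F$ and $G$. Since $T$ and $\widehat A$ both have degree $k$ in $n$, these two coefficients have the same degrees in $n$ as $F$ and $G$. Over $\mathbb C$ we can therefore write
\[
T(n)=(a\cdot n-\kappa_1)(a\cdot n-\kappa_2)H(n),\qquad\deg H=k-2 .
\]
Now $T$ vanishes on $\Delta=\{n\in\N^d:|n|\leq k-1\}$. Hence $H$ vanishes at each point of $\Delta$ with $a\cdot n\notin\{\kappa_1,\kappa_2\}$. Consider
\[
\Phi(z)=\sum_{n\in\Delta}H(n)\,\frac{(k-1)!}{n!\,(k-1-|n|)!}\,z^n ,\qquad z\in\mathbb C^d .
\]
This polynomial is nonzero by Lemma \ref{basic}(c). If $H$ is replaced by $(n)_\mu$, the sum becomes $z^\mu\partial^\mu(1+\sum_jz_j)^{k-1}$. Since $\deg H=k-2$, it follows that $1+\sum_jz_j$ divides $\Phi$.

Replace each $z_j$ by $z_jt^{a_j}$. Then $\Phi$ becomes a Laurent polynomial in $t$ with at most two terms, and it is nonzero if $\Phi(z)\neq0$. All its nonzero roots have the same modulus. For every $z$ with $\Phi(z)\neq0$, the same must then hold for its divisor
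\[
1+\sum_jz_jt^{a_j}.
\]
At least three distinct powers of $t$ occur in this expression. There is a nonempty open set of $z$ for which the coefficients of the two extreme powers are nonzero, and the coefficient of one intermediate power exceeds in modulus the sum of the moduli of all the others. For such $z$, Rouch\'e's theorem gives nonzero roots both inside and outside the unit circle. Since $\Phi$ cannot vanish on an open set, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
\emph{Step 1.} We first use the orbit argument of the Ore--Sato theory. Group the irreducible elements of $\A$, taken up to units, into orbits under translation of $n$ by $\Z^d$. Fix an orbit $O$ with representative $F$, and let $K=\{v\in\R^d:F(n+v)=F(n)\}$. This is a linear space, because a polynomial with period $v$ is constant in the direction $v$. If $F(n+u)$ and $F(n+v)$ agree up to a unit, then their terms of highest degree in $n$ show that the unit is $1$, so $u-v\in K$.

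For a nonzero element $R$ of the fraction field of $\A$, let $\prod_iF(n+u_i)^{l_i}$ be the part of its factorization that lies in $O$. Put
\[
\mathrm m(R)=\sum_il_i\in\Z,\qquad\mathrm s(R)=\sum_il_iu_i\in\R^d/K .
\]
Both maps turn products into sums, and $\mathrm s(R(\cdot+\omega))=\mathrm s(R)+\mathrm m(R)\,\omega$. Write $m_p(O)=\mathrm m(R_p)$. Applying $\mathrm s$ to \eqref{square} gives
\begin{equation}\label{parallel}
m_q(O)\,\omega_p-m_p(O)\,\omega_q\in K\qquad\text{for all }p,q .
\end{equation}

Call $O$ \emph{effective} if $m_p(O)\neq0$ for some $p$. There are finitely many effective orbits. For such $O$ and $p$, a translate of $F$ divides $\widehat A_p$ or $\widehat B_p$. So $F$ depends on $n$, and $K\neq\R^d$. The reaction vectors span $\R^d$, so \eqref{parallel} shows that $K$ is a hyperplane that does not contain $\omega_p$. Let $a_O$ be its normal vector with $a_O\cdot\omega_p=m_p(O)$. By \eqref{parallel},
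\[
a_O\cdot\omega_q=m_q(O)\qquad\text{for all }q .
\]
In particular $a_O$ is rational, and $F$ is a polynomial in $a_O\cdot n$. Its leading form is $\varphi_O(a_O\cdot x)$ for a polynomial $\varphi_O$. This leading form divides $A_p$ or $B_p$, so it has no zero in $\R^d_{>0}$, and we may take it to be positive there.

\emph{Step 2.} All members of an orbit have the same leading form up to a constant. Taking leading forms in the factorization of $R_p$ therefore gives constants $b_p$ with
\[
\log\frac{A_p(x)}{B_p(x)}=b_p+\sum_{O\text{ effective}}(a_O\cdot\omega_p)\log\varphi_O(a_O\cdot x).
\]
Taking leading forms in $R_\gamma=1$ gives $\prod_p(A_p/B_p)^{\xi_p}=1$ for each relation $\xi$. Hence $\sum_p\xi_pb_p=0$, and so $b_p=b\cdot\omega_p$ for some $b\in\R^d$. It follows that
\[
U(x)=\sum_jx_j(\log x_j-1)-b\cdot x-\sum_{O\text{ effective}}\int^{a_O\cdot x}\log\varphi_O(s)\,{\rm d}s
\]
satisfies \eqref{potential}.

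\emph{Step 3.} For each $S$, the exceptional factors $n_S-k$ form one orbit. If it is effective, it contributes to $U$ a rational multiple of $x_S\log x_S$ and an affine function.

Let $O$ be any other effective orbit. By Lemma \ref{ridge}, each $\widehat A_p$ and each $\widehat B_p$ contains at most one factor from $O$. Hence $a_O\cdot\omega_p=m_p(O)\in\{0,1,-1\}$ for all $p$, which is (a). The degree bound in the lemma gives (b).

A vector is determined by its products with $d$ independent reaction vectors, so at most $(3^d-1)/2$ pairs $\pm a$ satisfy (a). Fix such a pair, and fix $p$ with $a\cdot\omega_p\neq0$. Each non-exceptional effective orbit with $a_O=\pm a$ supplies a non-exceptional $a$-factor of $\widehat A_p$ or of $\widehat B_p$. By Lemma \ref{ridge}, there are at most two such orbits. Thus $L\leq3^d-1$.
\end{proof}

\section{Proof of Theorem \ref{universality}}\label{sec:universality}
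We use two facts from approximation theory. The first is a variant of the classical density of sums of functions of linear forms \cite{pinkus}. Let $\psi(s)=s\log s-s$.

\begin{lemma}\label{density}
(a) The integer linear combinations of the functions $\psi(a\cdot y+b)$, with $a\in\N^m\setminus\{0\}$ and $b>m$, are dense in $C^k([0,1]^m)$.\\
(b) A smooth positive function on a compact interval in $\R_{>0}$ is a $C^k$ limit of functions $\varphi(s)/(1+s)^J$, where $\varphi$ has degree $J$ and all its $J+1$ coefficients are positive.
\end{lemma}

\begin{proof}
(a) The closure $\mathcal G$ of these combinations is an additive group. For $t\in\R$,
\[
l\,\big[\psi(a\cdot y+b+t/l)-\psi(a\cdot y+b)\big]\longrightarrow t\log(a\cdot y+b)
\]
in $C^k$ as the integer $l$ tends to infinity. So $\mathcal G$ contains the closed real span of these logarithms. Differentiating in $b$ shows that this span contains $(a\cdot y+b)^{-i}$ for all $i\geq1$. By polynomial approximation in the variable $(a\cdot y+b)^{-1}$, it contains every smooth function of $a\cdot y$. The powers $(a\cdot y)^i$ span all polynomials, since no nonzero polynomial in $a$ vanishes on $\N^m\setminus\{0\}$. Finally, polynomials are dense in $C^k([0,1]^m)$.

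(b) Put $t=s/(1+s)$, and extend the given function to a smooth positive function of $t\in[0,1]$. Its Bernstein polynomials converge to it with all derivatives \cite{lorentz}. They are combinations, with positive coefficients, of $t^i(1-t)^{J-i}=s^i/(1+s)^J$ for $0\leq i\leq J$.
\end{proof}

The exceptional factors of Section \ref{sec:rigidity} escape the restriction $a\cdot\omega_p\in\{0,1,-1\}$. With conservation laws, we can make a total $x_S$ follow any linear form in $y$ with nonnegative integer coefficients. Conserved quantities also let us give $A_p$ and $B_p$ the same exponents, so that the network is reversible.

\begin{proof}[Proof of Theorem \ref{universality}]
(a) By Lemma \ref{density}(a), it suffices to approximate a finite sum
\[
W(y)=-\sum_{(a,b,\sigma)}\sigma\,\psi(a\cdot y+b),\qquad\sigma\in\{1,-1\},
\]
in which terms may be repeated.

\emph{Species and reaction vectors.} Take species $Z_1,\dots,Z_m$. For each term $(a,b,\sigma)$, take a new set of species
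\[
S=\{Y_i:1\leq i\leq m\}\cup\{X_{il}:1\leq i\leq m,\ 0\leq l\leq a_i\}.
\]
For $1\leq i\leq m$, let $\omega_i$ have entry $1$ at $Z_i$. In each set $S$, let it have entry $1$ at every $X_{il}$ and entry $-1$ at $Y_i$. All its other entries are zero. These vectors are independent, and $\omega_i$ increases $n_S$ by $a_i$. The pairs $T=\{X_{il},Y_i\}$ cover $S$, and each total $n_T$ is conserved by all reaction vectors.

Choose $x^0$ with coordinate $1$ at each $Z_i$, coordinates greater than $1$ at the $Y_i$, positive coordinates at the $X_{il}$, and $x_S^0=b$ for each term. This is possible because $b>m$. Then $x(y)=x^0+\sum_iy_i\omega_i$ is positive on the cube, and $x_S(y)=a\cdot y+b$.

\emph{Rates.} For one term, put $M=1+\max_ia_i$, $L=M\cdot\#S$, and $\mu^i=(M-a_i)e_{Y_i}$. Define
\[
G_i=x^{\mu^i}x_S^{L+a_i},\qquad H_i=x^{\mu^i}x_S^{L}\sum_Tx_T^{a_i},
\]
where $T$ runs over all the pairs above in $S$. Every monomial of degree $L+a_i$ in the variables of $S$ is divisible by $x_j^{a_i}$ for some $j\in S$, and $x_j^{a_i}$ occurs in $\sum_Tx_T^{a_i}$. Hence $G_i$ and $H_i$ have the same exponents.

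Let $z_i$ be the concentration of $Z_i$. Let $\rho_i(s)=\varphi_i(s)/(1+s)^{J_i}$ be functions as in Lemma \ref{density}(b), to be chosen below. Taking products over the terms of $W$, set
\[
A_i=\varphi_i(z_i)\prod_{\sigma=1}G_i\prod_{\sigma=-1}H_i,\qquad
B_i=(1+z_i)^{J_i}\prod_{\sigma=1}H_i\prod_{\sigma=-1}G_i .
\]
These polynomials have nonnegative coefficients and the same exponents. Each exponent $\nu$ has entry at least $1$ at every species $Y_i$, so $\nu+\omega_i\geq0$. They therefore define a reversible network of rank $m$, with reactions $\nu\rightleftharpoons\nu+\omega_i$.

\emph{Stochastic detailed balance.} By Lemma \ref{basic}(a),(b),
\[
\frac{\widehat G_i(n)}{\widehat H_i(n)}=\frac{(n_S-M+1)(n_S-M+2)\cdots(n_S-M+a_i)}{E_i(n)},\qquad
E_i(n)=\sum_T(n_T-\mu^i_T)_{a_i}.
\]
Each $E_i$ is invariant under all reaction vectors. These ratios therefore satisfy \eqref{square}: for indices $p$ and $q$, both sides equal
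\[
\frac{(n_S-M+1)\cdots(n_S-M+a_p+a_q)}{E_p(n)E_q(n)} .
\]
Their reciprocals satisfy \eqref{square} as well. So do the ratios coming from the factors in $z_i$, since $n_{Z_i}$ is changed only by $\omega_i$. By Lemma \ref{basic}(a), $R_i$ is the product of these contributions, so \eqref{square} holds. There are no nonzero relations, and Proposition \ref{finite} gives stochastic detailed balance.

\emph{The landscape.} On the compatibility class, $G_i/H_i$ is a constant multiple of $x_S^{a_i}$. Hence \eqref{potential} is solved by
\[
U(x(y))=W(y)+\sum_j\psi(x_j(y))+\ell(y)-\sum_{i=1}^m\int_0^{y_i}\log\rho_i(1+s)\,{\rm d}s+\text{const},
\]
where $\ell$ is linear and does not depend on the $\rho_i$. Each concentration $x_j(y)$ depends on only one coordinate of $y$. Thus $\sum_j\psi(x_j(y))+\ell(y)=\sum_iu_i(y_i)$ for smooth functions $u_i$. By Lemma \ref{density}(b), we can choose $\rho_i(1+s)$ arbitrarily close to $\exp u_i'(s)$ in $C^k([0,1])$. With a suitable constant, $U(x(y))$ is then arbitrarily close to $W$ in $C^k([0,1]^m)$.

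(b) Take $\omega_i=e_i$ and $x=(1,\dots,1)+y$. By Lemma \ref{density}(a), it suffices to approximate a function $\sum_j\psi(x_j)+\sum_au_a(a\cdot x)$, where $a$ runs over a finite subset of $\N^m\setminus\{0\}$ and the $u_a$ are smooth. Using Lemma \ref{density}(b), choose $\rho_a(s)=\varphi_a(s)/(1+s)^{J_a}$ close to $\exp(-u_a'(s))$ on the range of $a\cdot x$. Set
\[
A_i=\prod_a\varphi_a(a\cdot x)^{a_i},\qquad B_i=\prod_a(1+a\cdot x)^{J_aa_i}.
\]
These polynomials have the same exponents and positive constant terms, so the network is reversible and regular. The function
\[
U(x)=\sum_j\psi(x_j)-\sum_a\int^{a\cdot x}\log\rho_a(s)\,{\rm d}s
\]
solves \eqref{potential} on $\R^m_{>0}$. There are no nonzero relations, so the symmetry of the Hessian of $U$ gives local detailed balance. With a suitable constant, $U$ is as close as we wish to the given function on the cube.
\end{proof}

\end{document}
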